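\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\B}{\mathbb{B}}
\newcommand{\true}{\mathtt{t}}
\newcommand{\false}{\mathtt{f}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\por}{\mathsf{por}}
\newcommand{\pconv}{\mathsf{pconv}}
\newcommand{\bp}{\mathsf{bp}}
\newcommand{\cond}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\NP}{\textup{\textsc{NP}}}
\newcommand{\PSPACE}{\textup{\textsc{Pspace}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\co}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Relative coherence and degrees of parallelism}
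\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monotone boolean function $f$ is less parallel than $g$ when some PCF
program computes $f$ with the help of $g$. Each such function has a
coloured hypergraph, whose edges are the coherent subsets of its trace.
Bucciarelli and Leperchey showed in 2004 how to read relative definability
off these hypergraphs when $g$ is subsequential. They left open the case of
arbitrary boolean functions.

We settle that case. Any set $G$ of functions determines, by a recursion on
hypergraphs, a subfamily of the coherent sets, the \emph{$G$-coherent} ones.
A function is definable from $G$ if and only if each $G$-coherent subset of
its trace with at least two points is monochrome and has a non-constant
morphism to a member of $G$.

Deciding this criterion is \PSPACE-complete, even for one fixed function
$g$ whose trace has eight points. So, unless $\NP=\PSPACE$, no notion of
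morphism of polynomial size that can be checked in polynomial time is
complete in general. We also deduce that every countable poset embeds in the
degrees of boolean functions, and that these degrees do not form a lattice.
\end{abstract}

\tableofcontents

\paragraph{Notations.}
We write $\B=\{\bot,\true,\false\}$ for the flat domain of booleans. Its
powers are ordered pointwise by $\sqsubseteq$. A \emph{function} is a
monotone map $\B^n\to\B$, for some $n$. It is \emph{total on} a subset $S$
of $\B^n$ if it does not take the value $\bot$ on $S$. The \emph{coordinates}
of $\B^n$ are the $n$ projections. A set is \emph{non-trivial} if it has at
least two elements.

\section{Introduction}

\subsection{Degrees of parallelism}

The Scott model of PCF contains elements that no program denotes, the best
known being the parallel disjunction~\cite{Plo77}. Such elements can be
compared by asking whether one becomes programmable when the other is added
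to the language. This preorder goes back to Trakhtenbrot~\cite{Tra75} and
Sazonov~\cite{Saz76}, and its equivalence classes are called \emph{degrees
of parallelism}.

No effective description of the preorder covers all types over the
booleans. It would decide definability, and hence observational equivalence
in finitary PCF, which Loader proved undecidable~\cite{Loa01}. For first
order boolean functions the preorder is decidable, for instance by means of
Sieber's logical relations~\cite{Sie92} and Stoughton's
algorithm~\cite{Sto94}. This algorithm saturates a set of tuples of values,
and it says little about which features of two functions make one definable
from the other. The degrees are already complicated at this level.
Bucciarelli found infinite chains and infinite antichains among
them~\cite{Buc97}, and Pucella and Panangaden found further
hierarchies~\cite{PP01}.

\subsection{Hypergraphs and their morphisms}

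A function is determined by its \emph{trace}, the set of minimal inputs on
which it converges, and by its values there. A set of inputs is
\emph{coherent} when no coordinate is both total and non-constant on it.
This notion comes from strong stability and
hypercoherences~\cite{BE94,Ehr93}. It turns the trace of $f$ into a coloured
hypergraph $H_f$~\cite{Buc97}.

Bucciarelli and Malacaria proved that a suitable morphism from $H_f$ to
$H_g$ yields a definition of $f$ from $g$~\cite{BM02}. The converse fails,
since a program may nest its calls to $g$. Bucciarelli and Leperchey took
nesting into account with their \emph{timed morphisms}~\cite{BL04}. These
are sound for all functions, and complete when $g$ is \emph{subsequential},
that is, bounded above by a sequential function. Their paper ends with the
question of extending the method to functions that are not subsequential,
and to higher types. We answer the first part of this question.

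The restriction to subsequential functions matters for the following
reason. A subsequential function can help a program to converge on a
coherent set of inputs, but it never helps to tell these inputs apart. An
arbitrary function can do both. One call then changes which arguments can be
prepared for the next call, so the edges that a morphism has to respect
depend on $g$.

\subsection{Contribution}

\begin{enumerate}
\item We define \emph{$G$-coherence}, for an arbitrary set $G$ of functions,
  by a recursion that refers only to hypergraphs. It gives a necessary and
  sufficient condition for definability from $G$, with no hypothesis on the
  functions involved (Theorem~\ref{thm:main}). The usual hypergraphs need no
  additional structure.

\item Relative definability between functions given by their traces is
  \PSPACE-complete. It remains so when $g$ is one fixed function with eight
  points in its trace (Theorem~\ref{thm:pspace}). The subsequential case is
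  in \NP. So the general criterion cannot take the form of the subsequential
  one, unless these classes coincide (Corollary~\ref{cor:nowitness}).

\item The homomorphism order of graphs embeds in the degrees
  (Theorem~\ref{thm:graphs}). Hence every countable poset does, which
  extends the chains and antichains of~\cite{Buc97,PP01}. The degrees have
  binary joins, but two familiar degrees have no meet
  (Theorem~\ref{thm:nomeet}).
\end{enumerate}

Table~\ref{tab:summary} compares the two cases. The construction of programs
in Theorem~\ref{thm:main} guards each argument of a call by a program for a
smaller part of the trace. This device is the one behind timed
morphisms~\cite{BL04}. The hardness proof simulates hypothetical reasoning,
and its treatment of quantifiers follows Statman's proof that intuitionistic
logic is \PSPACE-hard~\cite{Sta79}.

\begin{table}[ht]
\centering
\caption{Definability of $f$ from $g$}
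\label{tab:summary}
\medskip
\begin{tabular}{|l|c|c|}
\hline
 & $g$ subsequential & $g$ arbitrary\\
\hline
Edges to be respected & coherent sets & $g$-coherent sets\\
Complete criterion & timed morphisms~\cite{BL04} & Theorem~\ref{thm:main}\\
Complexity & \NP-complete & \PSPACE-complete\\
\hline
\end{tabular}
\end{table}

\subsection{Contents}

Section~\ref{sec:prelim} reduces PCF programs to first order terms and
recalls the hypergraph of a function. Section~\ref{sec:relative} introduces
relative coherence and proves the criterion. Section~\ref{sec:rooted} builds
functions from Horn rules and uses them to study the order of degrees.
Section~\ref{sec:complexity} uses the same construction to determine the
complexity of the criterion.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Relative definability}

Let $G$ be a set of functions. We write $f\leq G$ when there are
$g_1,\dots,g_r\in G$ and a closed PCF term whose denotation in the Scott
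model, applied to $g_1,\dots,g_r$, is $f$. Functions are curried for this
purpose. Here and below we write $g$ for the set $\{g\}$. By a \emph{degree}
we mean an equivalence class of functions under the preorder $f\leq g$. The
function $(x,y,z)\mapsto\cond{x}{f(y)}{g(z)}$ is a join of $f$ and $g$.

The \emph{$G$-terms} in the variables $x_1,\dots,x_n$ are given by
\[
  t ::= \bot \mid \true \mid \false \mid x_i \mid \cond{t}{t}{t}
        \mid g(t,\dots,t)\qquad (g\in G).
\]
We use the same letter for a term and for the function it denotes. The
expression $(s\,;t)$ abbreviates $\cond{s}{t}{t}$. The next lemma is
standard.

\begin{lemma}\label{lem:terms}
We have $f\leq G$ iff $f$ is denoted by a $G$-term.
\end{lemma}

\begin{proof}
A $G$-term gives a PCF term by abstraction. For the converse, let
$f:\B^n\to\B$ and consider the following logical relation of arity $\B^n$.
At the boolean type it is the set $R$ of maps $\B^n\to\B$ denoted by
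$G$-terms. At the type of integers it is the set of maps
$u:\B^n\to\mathbb{N}_\bot$ such that $\chi\circ u\in R$ for every strict map
$\chi:\mathbb{N}_\bot\to\B$.

Both sets contain all constant maps. They are closed under directed suprema,
because a directed subset of a finite power of a flat domain has a greatest
element. Hence the ground constants and the fixed point operators are
invariant. So are the arithmetic constants, which are strict and unary, the
conditionals, and the members of $G$. If $f\leq G$, then $f$ is invariant by
the fundamental lemma of logical relations. Applying $f$ to the $n$
coordinates, which belong to $R$, gives $f\in R$.
\end{proof}

\subsection{The hypergraph of a function}

\begin{definition}
A non-empty set $S\subseteq\B^n$ is \emph{coherent} if every coordinate that
is total on $S$ is constant on $S$. The \emph{trace} $\tr(f)$ of a function
$f$ is the set of minimal $x$ such that $f(x)\neq\bot$. The \emph{colour} of
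$x\in\tr(f)$ is $f(x)$. A subset of $\tr(f)$ is \emph{mixed} if it has points
of both colours, and \emph{monochrome} otherwise. The hypergraph $H_f$ is the
coloured set $\tr(f)$ together with its coherent subsets.
\end{definition}

Singletons are coherent. A pair is coherent iff it has an upper bound, so
the coherent pairs of a trace are monochrome. Conversely, a coloured
antichain of $\B^n$ whose coherent pairs are monochrome is the trace of a
unique function. For $S\subseteq\tr(f)$ we write $f_S$ for the function with
trace $S$ and the same colours. Thus $f_S(y)=f(y)$ if $y$ is above a point
of $S$, and $f_S(y)=\bot$ otherwise.

A function is \emph{stable} if its trace contains no coherent pair, and
\emph{subsequential} if its trace contains no mixed coherent set. We take
these properties as definitions. They agree with the usual
ones~\cite{Ber78,BM02}.

\begin{example}\label{ex:three}
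The parallel convergence test $\pconv$ has trace
$\{(\true,\bot),(\bot,\true)\}$, both points having colour $\true$. This is
a coherent pair, so $\pconv$ is subsequential and not stable.

The parallel disjunction $\por$ has the additional point $(\false,\false)$,
of colour $\false$. Its non-trivial coherent sets are the pair above and the
whole trace.

The Berry--Plotkin function $\bp$ has the point $(\bot,\true,\false)$ of
colour $\true$ and the points $(\true,\false,\bot)$ and
$(\false,\bot,\true)$ of colour $\false$. Its only non-trivial coherent set
is the whole trace, so $\bp$ is stable and not subsequential.
\end{example}

\section{Relative coherence}
\label{sec:relative}

Throughout this section $G$ is a set of functions, and terms are $G$-terms.

\subsection{$G$-coherent sets}

\begin{definition}\label{def:Gcoh}
The \emph{$G$-coherent} subsets of $\B^n$ are defined by induction on their
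cardinality. A \emph{splitting} of $S$ is a map $\alpha:S\to\tr(g)$, with
$g\in G$, such that
\begin{enumerate}
\item $\alpha(S)$ is coherent and mixed;
\item $\alpha(S')$ is coherent for every $G$-coherent $S'\subsetneq S$.
\end{enumerate}
The set $S$ is $G$-coherent if it is coherent and has no splitting.

A \emph{$G$-morphism} from a set $S\subseteq\B^n$ to a function $g$ is a map
$S\to\tr(g)$ that sends every $G$-coherent subset of $S$ to a coherent set.
\end{definition}

For subsets of $\tr(f)$, these notions depend only on the abstract
hypergraphs $H_f$ and $H_g$, $g\in G$. Singletons are $G$-coherent. By
definition, a $G$-morphism from a $G$-coherent set to a member of $G$ has a
monochrome image.

The following principle is convenient for proving that sets are
$G$-coherent.

\begin{lemma}[coinduction]\label{lem:coind}
Let $\K$ be a family of coherent subsets of $\B^n$. Suppose that, for all
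$S\in\K$ and $g\in G$, every map $S\to\tr(g)$ that sends each member of $\K$
included in $S$ to a coherent set has a monochrome image. Then all members
of $\K$ are $G$-coherent.
\end{lemma}

\begin{proof}
Otherwise let $S\in\K$ be a minimal member that is not $G$-coherent. It has a
splitting. This map sends $S$, and every member of $\K$ strictly included in
$S$, to a coherent set. Its image is mixed, contrary to the hypothesis.
\end{proof}

\subsection{Separation by terms}

Call a non-empty set $S\subseteq\B^n$ \emph{inseparable} if every term that
is total on $S$ is constant on $S$. We show that Definition~\ref{def:Gcoh}
captures exactly this property. The two lemmas below pass from maps to terms
and back.

\begin{lemma}\label{lem:realise}
Let $S\subseteq\B^n$ and let $\alpha:S\to\B^k$ send every inseparable subset
of $S$ to a coherent set. There are terms $s_1,\dots,s_k$ such that
$\alpha(x)\sqsubseteq(s_1(x),\dots,s_k(x))$ for all $x\in S$.
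\end{lemma}

\begin{proof}
We first show, by induction on the cardinality of $U\subseteq\B^n$, that a
map $\gamma:U\to\{\true,\false\}$ which is constant on each inseparable
subset of $U$ is the restriction of a term. This is clear if $\gamma$ is
constant or $U$ is empty. Otherwise $U$ is not inseparable, so some term $s$
is total and non-constant on $U$. The induction hypothesis gives terms $t$
and $t'$ for the two parts of $U$ on which $s$ equals $\true$ and $\false$.
Then $\cond{s}{t}{t'}$ restricts to $\gamma$.

Now let $U_j=\{x\in S\mid\alpha(x)_j\neq\bot\}$. If $S'\subseteq U_j$ is
inseparable, the $j$-th coordinate is total on the coherent set
$\alpha(S')$, hence constant on it. So the map $x\mapsto\alpha(x)_j$ on
$U_j$ is the restriction of a term $s_j$.
\end{proof}

If a term $g(t_1,\dots,t_k)$ is total on $S$, we can choose for each
$x\in S$ a point $\alpha(x)\in\tr(g)$ below $(t_1(x),\dots,t_k(x))$. We call
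such a map $\alpha$ a \emph{reading} of the term on $S$.

\begin{lemma}\label{lem:read}
Let $\alpha$ be a reading of $g(t_1,\dots,t_k)$ on $S$, and let
$S'\subseteq S$ be non-empty. If every $t_j$ that is total on $S'$ is
constant on $S'$, then $\alpha(S')$ is coherent.
\end{lemma}

\begin{proof}
If the $j$-th coordinate is total on $\alpha(S')$, then
$t_j(x)=\alpha(x)_j\neq\bot$ for all $x\in S'$. So $t_j$ is constant on
$S'$, and the coordinate is constant on $\alpha(S')$.
\end{proof}

\begin{proposition}[separation]\label{prop:sep}
A set is $G$-coherent iff it is inseparable.
\end{proposition}

\begin{proof}
Let $S$ be non-empty and assume the statement for its proper subsets.

Suppose that $S$ is inseparable. It is coherent, since variables are terms.
A splitting $\alpha:S\to\tr(g)$ would send all inseparable subsets of $S$,
including $S$, to coherent sets. With the terms $s_j$ of
Lemma~\ref{lem:realise}, the term $g(s_1,\dots,s_k)$ would take the value
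$g(\alpha(x))$ at each $x\in S$. It would be total and non-constant on $S$.
So $S$ has no splitting.

Suppose that $S$ is coherent and not inseparable, and let $t$ be a smallest
term that is total and non-constant on $S$. It is neither a constant nor a
variable. If it were a conditional, its test would be total on $S$, hence
constant on $S$, and $t$ would agree on $S$ with one of its branches. So
$t=g(t_1,\dots,t_k)$ with $g\in G$. Let $\alpha$ be a reading of $t$ on $S$.
Its image is mixed, since $t$ is not constant on $S$. Lemma~\ref{lem:read}
applies to $S$ by minimality of $t$. It applies to the $G$-coherent proper
subsets of $S$ because they are inseparable. So $\alpha$ is a splitting.
\end{proof}

In particular a coherent pair is $G$-coherent for every $G$, since it has an
upper bound and terms are monotone.

\subsection{The criterion}

\begin{theorem}[completeness]\label{thm:main}
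Let $f$ be a function and $G$ a set of functions. Then $f\leq G$ iff every
non-trivial $G$-coherent set $S\subseteq\tr(f)$ satisfies the following two
conditions:
\begin{enumerate}
\item[\textup{(a)}] $S$ is monochrome;
\item[\textup{(b)}] there is a non-constant $G$-morphism from $S$ to some
  $g\in G$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:terms} and Proposition~\ref{prop:sep} freely.

\emph{Necessity.} Suppose that $f$ is denoted by a term, and let
$S\subseteq\tr(f)$ be non-trivial and $G$-coherent. Since $f$ is total on
$S$, it is constant on $S$. This is (a).

Let $m$ be the greatest lower bound of $S$ in $\B^n$. It lies below two
distinct points of the trace, so $f(m)=\bot$. We may therefore choose a
smallest term $t$ that is total on $S$ and satisfies $t(m)=\bot$. It is not
a constant. It is not a variable, because a coordinate that is total on $S$
is constant on $S$ and so is defined at $m$. Suppose it is a conditional.
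Its test is total on $S$, hence defined at $m$ by minimality, hence constant
on $S\cup\{m\}$ by monotonicity. The selected branch then contradicts the
minimality of $t$.

So $t=g(t_1,\dots,t_k)$ with $g\in G$. A reading $\alpha$ of $t$ on $S$ is a
$G$-morphism by Lemma~\ref{lem:read}. Suppose that it is constant, with
value $y$. Whenever $y_j\neq\bot$, the term $t_j$ is equal to $y_j$ on $S$.
By minimality it is defined at $m$, and so $t_j(m)=y_j$. It follows that
$t(m)=g(y)\neq\bot$, a contradiction. This proves (b).

\emph{Sufficiency.} We construct a term $t_S$ denoting $f_S$ for every
$S\subseteq\tr(f)$, by induction on the cardinality of $S$. By monotonicity
it is enough that $t_S\sqsubseteq f_S$ and that $t_S$ is total on $S$.

We take $t_\emptyset=\bot$. If $S=\{x\}$, the term $t_S$ tests in turn the
coordinates at which $x$ is defined. It returns $f(x)$ if they all agree
with $x$, and $\bot$ otherwise.

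Let $S$ be non-trivial and not $G$-coherent. Some term $s$ is total and
non-constant on $S$. Let $S_\true$ and $S_\false$ be the two parts it
determines, and take $t_S=\cond{s}{t_{S_\true}}{t_{S_\false}}$.

Finally let $S$ be non-trivial and $G$-coherent. Let $v$ be its colour, and
let $\alpha$ be a non-constant $G$-morphism from $S$ to some $g\in G$, of
arity $k$. Take terms $s_1,\dots,s_k$ as in Lemma~\ref{lem:realise} and put
$U_j=\{x\in S\mid\alpha(x)_j\neq\bot\}$. Define $y\in\B^k$ as follows. If
$U_j=S$, then $y_j$ is the common value of the $j$-th coordinate on the
coherent set $\alpha(S)$. Otherwise $y_j=\bot$. The point $y$ lies below all
of $\alpha(S)$, which is a non-trivial subset of $\tr(g)$, so $g(y)=\bot$.
Put
\[
  u_j=\begin{cases}
    y_j & \text{if } U_j=S,\\
    (t_{U_j}\,;s_j) & \text{if } U_j\neq S,
  \end{cases}
  \qquad\qquad
  t_S=\bigl(g(u_1,\dots,u_k)\,;v\bigr).
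\]
For $x\in S$ we have $\alpha(x)\sqsubseteq(u_1(x),\dots,u_k(x))$, so $t_S$
is total on $S$. Suppose that $t_S(z)\neq\bot$ for some $z\in\B^n$. Since
$g(y)=\bot$, there is an index $j$ with $U_j\neq S$ and $u_j(z)\neq\bot$.
Then $t_{U_j}(z)\neq\bot$, so $z$ is above a point of $U_j$. Hence
$f_S(z)=v=t_S(z)$.
\end{proof}

\subsection{Special cases}

If all members of $G$ are subsequential, there are no splittings and
$G$-coherence is ordinary coherence. In that case we say \emph{morphism} for
$G$-morphism, and Theorem~\ref{thm:main} is another form of the completeness
theorem of~\cite{BL04}. The theorem also gives short proofs of two known
facts (see~\cite{BM02,PP01}), which we shall need.

\begin{corollary}\label{cor:tops}
We have $f\leq\pconv$ iff $f$ is subsequential, and $f\leq\bp$ iff $f$ is
stable.
\end{corollary}

\begin{proof}
Every map into $\tr(\pconv)$ is a morphism. So for $G=\{\pconv\}$ condition
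(b) always holds, and condition (a) says that $f$ is subsequential.

A coherent pair is $\bp$-coherent and has no non-constant $\bp$-morphism to
$\bp$. So $f\leq\bp$ implies that $f$ is stable. Conversely, let $f$ be
stable. A minimal non-trivial $\bp$-coherent subset of $\tr(f)$ would have
at least three points, and any surjection from it onto $\tr(\bp)$ would be a
splitting. So there is no such subset, and the criterion holds vacuously.
\end{proof}

\begin{example}
We have $\por\leq G$ iff the trace of some $g\in G$ contains a mixed
coherent triple that includes a coherent pair. Indeed mixed coherent sets
have at least three points, so such triples are exactly the images of the
splittings of $\tr(\por)$. A splitting is required by (a), and its
restriction to the coherent pair of $\tr(\por)$ provides (b). In particular
$\por$ is not definable from $\pconv$ and $\bp$ together.
\end{example}

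\section{Rooted functions}
\label{sec:rooted}

\subsection{Horn systems}

A \emph{Horn system} consists of a finite set $P$ of points and a set of
\emph{rules} $R\to p$, where $R\subseteq P$ is the set of \emph{premises}
and $p\in P\setminus R$ is the \emph{head}. It may also have one
distinguished point, the \emph{target}, which must be the head of some rule.
A set $D\subseteq P$ is \emph{closed} if it contains the head of each rule
whose premises it contains. We adjoin a new point $o$, the \emph{root}, and
write
\[
  \co{D}=\{o\}\cup(P\setminus D).
\]

We represent the elements of $\{o\}\cup P$ by vectors over $\B$. There is
one coordinate for each rule $R\to p$ of the system, and one for each of the
formal rules $\{o\}\to p$ with $p\in P$. This coordinate is $\bot$ at the
premises, $\false$ at the head and $\true$ everywhere else. One last
coordinate is $\true$ at $o$ and $\bot$ on $P$. The target, if there is one,
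gets the colour $\false$, and all other points get the colour $\true$.

\begin{lemma}\label{lem:horn}
These coloured vectors form the trace of a function. Its coherent subsets
are the singletons and the sets $\co{D}$ with $D$ closed.
\end{lemma}

\begin{proof}
The coordinate of $\{o\}\to p$ shows that $p$ is not below any other point.
The last coordinate shows the same for $o$. So the vectors are distinct and
form an antichain.

If a non-trivial set avoids $o$ and contains $p$, the coordinate of
$\{o\}\to p$ is total and non-constant on it. On a set $\co{D}$, only the
coordinate of a rule $R\to p$ of the system can be total and non-constant,
and this happens iff $R\subseteq D$ and $p\notin D$. This describes the
coherent sets. The target is the head of a rule, so it belongs to no
coherent pair. Hence coherent pairs are monochrome.
\end{proof}

We call this function the \emph{rooted function} of the system. Its trace
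can be written down in polynomial time. In the next lemma, $f$ and $g$ are
the rooted functions of two systems, with sets of points $P$ and $P'$ and
roots $o$ and $o'$.

\begin{lemma}\label{lem:root}
Let $D\subseteq P$ and $\alpha:\co{D}\to\tr(g)$.
\begin{enumerate}
\item Let $\beta$ be $\alpha$ followed by the exchange of $\alpha(o)$ and
  $o'$. Suppose that $S\subseteq\co{D}$ and $\alpha(S)$ are coherent. Then
  either $\alpha(S)$ and $\beta(S)$ are both singletons, or they are equal.
\item Suppose that $\alpha(o)=o'$, and let $D\subseteq D'\subseteq P$. Then
  $\alpha(\co{D'})$ is coherent iff
  $\{p\in P'\mid\alpha^{-1}(p)\subseteq D'\}$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha(S)$ is non-trivial, so is $S$. By Lemma~\ref{lem:horn}, $S$
contains $o$ and $\alpha(S)$ contains $o'$. So $\alpha(S)$ contains both
exchanged points, which proves the first claim. The set in the second claim
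is $P'\setminus\alpha(\co{D'})$, so that claim follows from
Lemma~\ref{lem:horn}.
\end{proof}

\subsection{Graph homomorphisms}

In this subsection graphs are finite, simple and non-empty, and have no
isolated vertex. Given such a graph $\Gamma$, consider the Horn system on
its vertices with a rule $N(v)\to v$ for each vertex $v$, where $N(v)$ is
the set of neighbours of $v$. There is no target. Let $h_\Gamma$ be its
rooted function. A set $\{o\}\cup U$ is coherent iff every vertex of $U$ has
a neighbour in $U$. So $h_\Gamma$ is stable and subsequential, and its
coherent triples are the sets $\{o,u,v\}$ where $uv$ is an edge.

\begin{theorem}\label{thm:graphs}
We have $h_\Gamma\leq h_\Delta$ iff there is a graph homomorphism from
$\Gamma$ to $\Delta$.
\end{theorem}

\begin{proof}
A homomorphism, extended by $o\mapsto o'$, is a morphism. It is non-constant
on each non-trivial coherent set, so Theorem~\ref{thm:main} gives
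$h_\Gamma\leq h_\Delta$.

Conversely, suppose that $h_\Gamma\leq h_\Delta$ and let $U$ be a connected
component of $\Gamma$. The coherent set $\{o\}\cup U$ has a non-constant
morphism $\alpha$ to $h_\Delta$. By Lemma~\ref{lem:root} we may assume that
$\alpha(o)=o'$. Let $uv$ be an edge in $U$. Since $h_\Delta$ is stable, the
image of $\{o,u,v\}$ has one point or three. So either $u$ and $v$ are both
sent to $o'$, or they are sent to the ends of an edge. As $U$ is connected,
the same alternative holds for all its edges. As $\alpha$ is not constant,
it is the second one. Thus each component of $\Gamma$ has a homomorphism to
$\Delta$.
\end{proof}

\begin{corollary}[universality]
Every countable poset embeds in the degrees of stable subsequential
functions.
\end{corollary}

\begin{proof}
Every countable poset embeds in the homomorphism order of finite simple
graphs, a theorem due to Hedrl\'in and to Pultr and
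Trnkov\'a~\cite{Hed69,PT80}. Apply it to the given poset with a new least
element added. The original elements are then represented by graphs that
have an edge, and deleting isolated vertices does not change their order.
\end{proof}

\begin{theorem}\label{thm:nomeet}
The degrees of $\pconv$ and $\bp$ have no greatest lower bound among the
degrees of functions.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:tops}, their common lower bounds are the stable
subsequential functions. Suppose that $g$ is a greatest one. For each
complete graph $K_n$, $n\geq 2$, there is then a non-constant morphism
$\alpha$ from $\tr(h_{K_n})$ to $g$. Since $g$ is stable, $\alpha$ is
constant or injective on each triple $\{o,u,v\}$. Some vertex is not sent to
$\alpha(o)$. Hence no vertex is, and $\alpha$ is injective. So $\tr(g)$ has
more than $n$ points for every $n$, which is absurd.
\end{proof}

\begin{remark}
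The same argument shows that no non-constant map $\tr(h_{K_3})\to\tr(\bp)$
preserves ordinary coherence, although $h_{K_3}\leq\bp$. So
Theorem~\ref{thm:main} is false with coherence in place of $G$-coherence.
\end{remark}

\section{The complexity of relative definability}
\label{sec:complexity}

A function is given as input by the list of the vectors of its trace, with
their colours.

\subsection{Upper bounds}

\begin{proposition}\label{prop:upper}
Deciding whether $f\leq g$ is in \PSPACE. For subsequential $g$ it is
\NP-complete.
\end{proposition}

\begin{proof}
Coherence is tested in polynomial time. To test whether $S\subseteq\tr(f)$
is $g$-coherent, run through the maps $\alpha:S\to\tr(g)$ and the proper
subsets $S'$ of $S$, with a recursive call for each $S'$. The depth of the
recursion is at most the cardinality of $\tr(f)$, and each level stores two
sets and one map. The conditions of Theorem~\ref{thm:main} are then tested
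by exhaustive search in polynomial space.

Now let $g$ be subsequential. Given a set of vectors, divide it repeatedly
along coordinates that are total and non-constant on the current block. No
coherent subset is ever divided, and the final blocks are coherent. So the
maximal coherent subsets, or \emph{components}, are found in polynomial
time. A map $\alpha$ is a morphism iff, for each $j$, the value
$\alpha(x)_j$ is constant on each component of
$\{x\mid\alpha(x)_j\neq\bot\}$. This too is checked in polynomial time.

For each non-trivial component of $\tr(f)$, check that it is monochrome,
guess a non-constant morphism from it to $g$, and treat the fibres of that
morphism in the same way. Each guess refines a partition of $\tr(f)$, so
there are fewer guesses than points. If $f\leq g$, suitable guesses exist by
Theorem~\ref{thm:main}. Conversely, if the procedure succeeds, each
non-trivial coherent set is monochrome and is included in the domain of a
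guessed morphism that is not constant on it. So $f\leq g$. For hardness,
$h_\Gamma\leq h_{K_3}$ holds iff $\Gamma$ is $3$-colourable.
\end{proof}

The second statement is included for comparison. It is the counterpart, for
traces, of the \NP-completeness of the existence of timed morphisms
(see~\cite{BL04}).

\subsection{A function with eight points}

From now on $g$ is the rooted function of the Horn system with points
$a_0,a_1,b_0,b_1,c_0,c_1,z$, with target $z$, and with the rules
\[
  a_j\to b_0,\qquad a_j\to c_0,\qquad b_j\to b_{1-j},\qquad c_j\to c_{1-j}
  \qquad(j=0,1),\qquad b_0\to z,\qquad c_0\to z.
\]
We write $o'$ for its root.

\begin{theorem}\label{thm:pspace}
For this function $g$, deciding whether $f\leq g$ is \PSPACE-complete.
\end{theorem}

The proof occupies the rest of the section. We begin with two properties of
$g$.

\begin{lemma}\label{lem:g}
The only mixed coherent subset of $\tr(g)$ is $\tr(g)$ itself, which has
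eight points. Moreover $f\leq g$ iff $\tr(f)$ has no mixed $g$-coherent
subset.
\end{lemma}

\begin{proof}
A mixed coherent set has the form $\co{D}$ with $D$ closed and $z\notin D$.
Every non-empty closed set contains $z$, so $D$ is empty. Next, $a_0$ is not
the head of any rule, so the pair $\{o',a_0\}$ is coherent. Every map into
this pair is a $g$-morphism. Hence condition (b) of Theorem~\ref{thm:main}
always holds.
\end{proof}

\subsection{Encoding quantified formulae}

Let $\Phi=Q_1X_1\dots Q_nX_n\,\varphi$ be a closed quantified boolean
formula, with $n\geq1$ and $\varphi$ in disjunctive normal form. Deciding
whether such a formula is true is \PSPACE-complete~\cite{SM73}. We regard
each disjunct of $\varphi$ as a set of literals. The literals $X_i$ and
$\neg X_i$ have \emph{level} $i$.

We define a Horn system whose set $P$ has three kinds of points.
\begin{itemize}
\item For each literal $\ell$ there are four points $\ell$, $\ell'$,
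  $w_\ell$ and $w'_\ell$. We call $\{\ell,\ell'\}$ and $\{w_\ell,w'_\ell\}$
  the two \emph{couples} of $\ell$. The points $\ell'$ are not counted as
  literals.
\item The \emph{goals} are $r_1,\dots,r_{n+1}$ and one point $q_\ell$ for
  each literal $\ell$. They are ordered by
  \[
    r_1<q_{X_1}<q_{\neg X_1}<r_2<\dots<r_n<q_{X_n}<q_{\neg X_n}<r_{n+1}.
  \]
\item The \emph{keys} are the unordered pairs $\{(\ell,j),(m,k)\}$, where
  $\ell$ and $m$ are distinct literals and $j,k\in\{0,1\}$. Let $E_\ell^j$
  be the set of keys that contain $(\ell,j)$. These sets are non-empty, and
  \begin{equation}\label{eq:keys}
    E_\ell^j\cap E_m^k=\emptyset\quad\text{iff}\quad \ell=m\text{ and }j\neq k.
  \end{equation}
\end{itemize}
The rules are the following, where $\ell$ is a literal of level $i$,
$j\in\{0,1\}$, and $\tau$ is a disjunct of $\varphi$:
\begin{gather}
  E_\ell^j\to\ell,\qquad E_\ell^j\to w_\ell; \tag{R1}\\
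  \ell'\to\ell,\qquad \{\ell,r_{i+1}\}\to\ell',\qquad
  w_\ell\to w'_\ell,\qquad w'_\ell\to w_\ell,\qquad w_\ell\to q_\ell; \tag{R2}\\
  \tau\to r_{n+1},\qquad r_{i+1}\to q_\ell,\qquad
  q_\ell\to r_i\ \text{ if }Q_i=\exists,\qquad
  \{q_{X_i},q_{\neg X_i}\}\to r_i\ \text{ if }Q_i=\forall. \tag{R3}
\end{gather}
The target is $r_1$. Let $f$ be the rooted function of this system. Its
trace is computed from $\Phi$ in polynomial time.

For an arbitrary set $\Lambda$ of literals, we define the goals that are
\emph{true at} $\Lambda$, starting from the greatest goal.
\begin{itemize}
\item The goal $r_{n+1}$ is true at $\Lambda$ iff $\Lambda$ includes a
  disjunct of $\varphi$.
\item For $\ell$ of level $i$, the goal $q_\ell$ is true at $\Lambda$ iff
  $r_{i+1}$ is true at $\Lambda\cup\{\ell\}$.
\item For $i\leq n$, the goal $r_i$ is true at $\Lambda$ iff at least one
  (if $Q_i=\exists$) or both (if $Q_i=\forall$) of $q_{X_i}$ and
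  $q_{\neg X_i}$ are true at $\Lambda$.
\end{itemize}
Truth is monotone in $\Lambda$, and $r_1$ is true at $\emptyset$ iff $\Phi$
is true.

The second clause discharges a hypothesis, which a Horn rule cannot do. That
step will be performed by a call to $g$. The couple $\{\ell,\ell'\}$ tests
whether $r_{i+1}$ follows from $\ell$, and the couple $\{w_\ell,w'_\ell\}$
restricts the conclusion to $q_\ell$. The keys prevent one call from
assuming two literals.

Say that $D\subseteq P$ is \emph{$g$-closed} if $\co{D}$ is $g$-coherent.
Such a set is closed, and every non-trivial $g$-coherent subset of $\tr(f)$
arises in this way.

\begin{lemma}\label{lem:true}
If a goal is true at $\Lambda$, it belongs to every $g$-closed set
$D\supseteq\Lambda$.
\end{lemma}

\begin{proof}
We argue by downward induction on the goal, for all $\Lambda$ at once. For
the goals $r_i$ the claim follows from (R3) and the induction hypothesis.
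Let $q_\ell$ be true at $\Lambda$, with $\ell$ of level $i$, and let
$D\supseteq\Lambda$ be $g$-closed. Associate with the points of the system
of $g$ the pairwise disjoint sets
\[
  F(a_j)=E_\ell^j,\quad F(b_0)=\{\ell\},\quad F(b_1)=\{\ell'\},\quad
  F(c_0)=\{w_\ell\},\quad F(c_1)=\{w'_\ell\},\quad F(z)=\{q_\ell\}.
\]
Let $\alpha:\co{D}\to\tr(g)$ send each $F(p)\setminus D$ to $p$, and all
other points to $o'$.

Let $D'\supseteq D$ be $g$-closed. We claim that
$\{p\mid F(p)\subseteq D'\}$ is closed. For all rules except $b_0\to b_1$
and $b_0\to z$, this follows directly from (R1) and (R2). For these two,
suppose that $\ell\in D'$. The goal $r_{i+1}$ is true at
$\Lambda\cup\{\ell\}$, so it belongs to $D'$ by the induction hypothesis.
Hence $\ell'$ and $q_\ell$ belong to $D'$, as required.

By Lemma~\ref{lem:root}, $\alpha$ is therefore a $g$-morphism. Its domain is
$g$-coherent, so its image is monochrome. The image contains $o'$, so it
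does not contain $z$. This means that $q_\ell\in D$.
\end{proof}

\subsection{Worlds}

It remains to show that calls to $g$ derive nothing more. For a set
$\Lambda$ of literals and an initial segment $L$ of the goals, possibly
empty, put
\[
  \sigma(\Lambda,L)=\Lambda\cup L\cup\{\text{goals true at }\Lambda\}.
\]
This set is closed under (R3). Indeed, if a premise of such a rule is in
$L$, so is the head, which is a smaller goal. Otherwise all the premises are
literals of $\Lambda$ or goals true at $\Lambda$, and then the head is true
at $\Lambda$.

\begin{definition}
A \emph{world} is a set $W\subseteq P$ that contains no key, is closed under
(R2), and whose literals and goals form a set $\sigma(\Lambda,L)$.
\end{definition}

Worlds are closed, since every rule of (R1) has a key among its premises.

\begin{lemma}[key lemma]\label{lem:worlds}
Every world is $g$-closed.
\end{lemma}

\begin{proof}
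We apply Lemma~\ref{lem:coind} to the family $\K$ consisting of the sets
$\co{W}$, where $W$ is a world, and of the coherent subsets of $\tr(f)$ with
fewer than eight points. By Lemma~\ref{lem:g}, a map with a mixed coherent
image is onto $\tr(g)$. So the hypothesis holds for the small sets.

Let $D$ be a world. Suppose, for a contradiction, that
$\alpha:\co{D}\to\tr(g)$ is onto and sends all members of $\K$ included in
$\co{D}$ to coherent sets. By Lemma~\ref{lem:root} we may assume that
$\alpha(o)=o'$. Let $A_j$, $B_j$, $C_j$ and $Z$ be the fibres of $a_j$,
$b_j$, $c_j$ and $z$. They are non-empty, pairwise disjoint subsets of
$P\setminus D$. Put $B=B_0\cup B_1$ and $C=C_0\cup C_1$.

Call $D'$ a \emph{test} if $D\subseteq D'\subseteq P$ and $\co{D'}\in\K$. By
Lemma~\ref{lem:root}, every test $D'$ has the following properties.
\begin{enumerate}
\item[(T1)] $B_0\subseteq D'$ iff $B_1\subseteq D'$, and $C_0\subseteq D'$
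  iff $C_1\subseteq D'$.
\item[(T2)] If $A_0\subseteq D'$ or $A_1\subseteq D'$, then
  $B\cup C\subseteq D'$.
\item[(T3)] If $B\subseteq D'$ or $C\subseteq D'$, then $Z\subseteq D'$.
\end{enumerate}
These properties are symmetric in $B_0$ and $B_1$, in $C_0$ and $C_1$, and
in $B$ and $C$. Say that $B$ \emph{cuts} a couple if one of its points is in
$B_0$ and the other in $B_1$, and likewise for $C$.

\medskip\noindent
\emph{Step 1: $B$ and $C$ contain no key.} Suppose that a key $e$ is in
$B_0$. Keys are not heads of rules, so $P\setminus\{e\}$ is a test. It
includes $B_1$ and not $B_0$, contrary to (T1). The other cases are
symmetric.

\medskip\noindent
\emph{Step 2: if a world $W\supseteq D$ includes all the couples cut by $B$,
then $B\subseteq W$; and likewise for $C$.} Let $\pi$ be a couple disjoint
from $W$. The points of $P$ that are neither keys nor in $\pi$ form a world
including $W$. By Step~1 and (T1), if one of $B_0$ and $B_1$ meets $\pi$,
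then so does the other. In that case $B$ cuts $\pi$, and $\pi\subseteq W$,
which is absurd. So $B$ does not meet $\pi$. Since $W$ is closed under (R2),
it follows that each point of $B\setminus W$ is either a goal or a point
$\ell'$ with $\ell\in W$.

Suppose that $B\setminus W$ contains a goal. Let $p$ be the greatest one,
say $p\in B_0$. Add to $W$ all the goals smaller than $p$ and all the points
$\ell'$ with $\ell\in W$. The result is a world, with the same literals and
a possibly longer initial segment. It includes $B_1$ and does not contain
$p$, contrary to (T1).

So $B\setminus W$ consists of points $\ell'$ with $\ell\in W$, and
$W\cup B_1$ is a world. By (T1) it includes $B_0$, whence $B_0\subseteq W$.
By (T1) again, $B\subseteq W$.

\medskip\noindent
\emph{Step 3: up to symmetry, there is a literal $\ell$ such that $B$ cuts
exactly $\{\ell,\ell'\}$ and $C$ cuts exactly $\{w_\ell,w'_\ell\}$.} Each of
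$B$ and $C$ cuts at least one couple. Otherwise Step~2 would show that it is
included in $D$.

Let $\pi$ be a couple of a literal $\ell$, cut by $B$ or by $C$. We claim
that each $A_j$ includes $E_\ell^0$ or $E_\ell^1$. If not, choose keys
$e_0\in E_\ell^0\setminus A_j$ and $e_1\in E_\ell^1\setminus A_j$, and put
\[
  D'=P\setminus(\pi\cup\{e_0,e_1\}).
\]
Every rule with its head in $\pi$ has a premise in $\pi\cup\{e_0,e_1\}$, so
$D'$ is closed. It includes $D$, and $\co{D'}$ has five points. So $D'$ is a
test. It includes $A_j$ and not $B\cup C$, contrary to (T2). This proves the
claim.

If a couple of $\ell$ and a couple of $m$ are both cut, then $A_0$ includes
some $E_\ell^j$ and $A_1$ includes some $E_m^k$. Since $A_0$ and $A_1$ are
disjoint, \eqref{eq:keys} gives $\ell=m$. So only the two couples of one
literal can be cut. As $B$ and $C$ are disjoint, they cut one each.

\medskip\noindent
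\emph{Step 4: the contradiction.} We may assume that $\ell\in B_0$ and
$\ell'\in B_1$. Let $i$ be the level of $\ell$, and let $\sigma(\Lambda,L)$
be the set of literals and goals of $D$. Neither $\ell$ nor $\ell'$ is in
$D$.

Suppose that $q_\ell\in D$. Then $D\cup\{w_\ell,w'_\ell\}$ is a world. It
includes $C$ by Step~2, and hence $Z$ by (T3). But $Z$ is non-empty and is
disjoint from $D$ and from $C$, which contains $w_\ell$ and $w'_\ell$.

Suppose that $q_\ell\notin D$. Then $q_\ell$ is neither in $L$ nor true at
$\Lambda$. So $r_{i+1}$ is neither in $L$ nor true at $\Lambda\cup\{\ell\}$.
Therefore
\[
  W=D\cup\sigma(\Lambda\cup\{\ell\},L)\cup\{m'\mid m\in\Lambda\}
\]
is a world that contains $\ell$ and not $\ell'$. The set $W\cup\{\ell'\}$ is
also a world, and it includes $B$ by Step~2. Hence $W$ includes $B_0$ and
not $B_1$, contrary to (T1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
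The upper bound is in Proposition~\ref{prop:upper}. The mixed $g$-coherent
subsets of $\tr(f)$ are the sets $\co{D}$ with $D$ $g$-closed and
$r_1\notin D$. If $\Phi$ is true, there is no such $D$, by
Lemma~\ref{lem:true}. If $\Phi$ is false, the world
$\sigma(\emptyset,\emptyset)$ is one, by Lemma~\ref{lem:worlds}. So
Lemma~\ref{lem:g} shows that $f\leq g$ iff $\Phi$ is true.
\end{proof}

\begin{corollary}\label{cor:nowitness}
Assume that $\NP\neq\PSPACE$, and measure sizes in terms of the traces.
\begin{enumerate}
\item No notion of morphism of polynomial size, checkable in polynomial
  time, is sound and complete for relative definability.
\item No polynomial bounds the number of distinct subterms needed in a
  $g$-term for a function $f\leq g$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim is immediate. For the second, such a bound would allow us to
guess a term, with its subterms shared, and to check that it agrees with $f$
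on $\tr(f)$. By Proposition~\ref{prop:sep} and Lemma~\ref{lem:g}, a
successful check implies $f\leq g$. The problem of Theorem~\ref{thm:pspace}
would then be in \NP.
\end{proof}

\section{Conclusion and further work}

\subsection{Separation and convergence}

The two conditions of Theorem~\ref{thm:main} correspond to two uses of a
parallel primitive. Its mixed edges let a program distinguish inputs that a
sequential program cannot distinguish, and $G$-coherence records the sets on
which this is still impossible. On those sets the result must be constant,
and the primitive is needed only to converge. The complexity results follow
this division. The \NP-hardness in Proposition~\ref{prop:upper} comes
entirely from condition (b), and the \PSPACE-hardness in
Theorem~\ref{thm:pspace} comes entirely from condition (a).

\subsection{Other primitives and higher types}

For a fixed primitive, definability can be in polynomial time, as for
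$\pconv$ and $\bp$. It can also be \NP-complete or \PSPACE-complete. We do
not know which other complexities occur, nor whether a fixed stable function
can give a \PSPACE-complete problem.

We have not treated the part of the question of~\cite{BL04} that concerns
higher types. Loader's theorem excludes an effective criterion at all types.
It leaves room for a geometric criterion for the definability of second
order functionals from first order primitives.

\end{document}
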